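\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\unif}{\mathbf{u}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dtv}{\mathrm{d}_{\mathrm{TV}}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Inference under Information Constraints:\\
A Short Proof of the Chi-Square Contraction Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Each of $n$ players holds one sample from an unknown $k$-ary distribution and
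describes it to a referee through a channel from a prescribed family. Acharya,
Canonne, and Tyagi gave lower bounds on the number of players needed for
learning, for testing with public coins, and for testing with private coins, in
terms of two norms of a matrix attached to each channel. We give a short,
self-contained proof of all three bounds. Each follows from the same
second-moment inequality by Cauchy--Schwarz.

The main simplification concerns private coins. The original proof builds a hard
perturbation from the eigenvectors of the channel matrix and then shows that it
is large. We instead record the steps of a Metropolis walk. The resulting
perturbation has entries in $\{-1,0,1\}$, most of them nonzero, and its image
under the square root of the channel matrix is a small multiple of a difference
of two Gaussian vectors. Because its entries are bounded, it always defines a
probability distribution, a point that the eigenvector construction leaves open.
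\end{abstract}

\section{Introduction}\label{sec:intro}

When data is spread over many devices, the party performing inference often sees
only a degraded version of each sample. Acharya, Canonne, and Tyagi~\cite{ACT1}
model this by a family $\cW$ of allowed channels. Player $j$ observes a sample
$X_j$, passes it through a channel $W_j\in\cW$, and sends the output $Y_j$ to a
referee. There are two standard examples.
\begin{itemize}
\item[(a)] \emph{Limited communication.} The family $\cW_\ell$ consists of the
channels with outputs in $\{0,1\}^\ell$.
\item[(b)] \emph{Local differential privacy.} The family $\cW_\rho$ consists of
the channels with $W(y\mid x)\le e^{\rho}\,W(y\mid x')$ for all $x,x',y$.
\end{itemize}
The main result of~\cite{ACT1} is a set of three lower bounds valid for every
$\cW$. They are tight in both examples, where they show that shared randomness
reduces the cost of testing. Our purpose is to give these bounds a simpler proof.

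\subsection{Information-constrained inference framework}

Let $k=2d$ be even, and let $X_1,\dots,X_n$ be independent samples from an
unknown distribution $\p$ on $[k]$. Channels have input alphabet $[k]$ and a
countable output alphabet $\cY$. We write $W\p(y)=\sum_x\p(x)W(y\mid x)$, and
$\unif$ is the uniform distribution on $[k]$.

In a \emph{public-coin} protocol, the channels $W_1,\dots,W_n\in\cW$ are
functions of a random variable $U$ that is independent of the samples and known
to the referee. We include the referee's own randomness in $U$. In a
\emph{private-coin} protocol, the players draw their channels from $\cW$
independently of each other and of the samples, and the referee does not see the
draws. In both cases the messages are independent once the channels are fixed.
Public coins can simulate private ones.

A protocol \emph{learns} to accuracy $\eps$ if, for every $\p$, the referee's
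output $\hat\p$ satisfies $\dtv(\hat\p,\p)\le\eps$ with probability at least
$11/12$. It \emph{tests uniformity} at distance $\eps$ if the referee rejects with
probability at most $1/12$ when $\p=\unif$, and with probability at least $11/12$
when $\dtv(\p,\unif)>\eps$. A lower bound for uniformity testing is also one for
identity testing.

\begin{definition}[\cite{ACT1}]
For a channel $W$ and an output $y$, let $m_y=\sum_x W(y\mid x)$, and let
$\Delta_y\in\R^d$ have entries $\Delta_y(i)=W(y\mid 2i-1)-W(y\mid 2i)$. Define
the positive semidefinite $d\times d$ matrix
\[
H(W)=\sum_{y}\frac{\Delta_y\Delta_y^T}{m_y},
\]
where outputs with $m_y=0$ are omitted. Using the nuclear and Frobenius norms, set
$\norm{\cW}_*=\sup_{W\in\cW}\norm{H(W)}_*$ and
$\norm{\cW}_F=\sup_{W\in\cW}\norm{H(W)}_F$.
\end{definition}

\subsection{Summary of results and techniques}

We prove the bounds of~\cite[Section IV-B]{ACT1} in the following explicit form.

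\begin{theorem}\label{thm:main}
Let $0<\eps<1/2$ and $\gamma=1/2-\eps$. Consider a protocol with $n$ players
using $\cW$.
\begin{enumerate}
\item[(i)] If it learns to accuracy $\eps$, with public or private coins, then
$\displaystyle n\ge\frac{\gamma^2}{2304}\cdot\frac{k^2}{\eps^2\norm{\cW}_*}$.
\item[(ii)] If it tests uniformity at distance $\eps$ with public coins, then
$\displaystyle n\ge\frac1{32}\cdot\frac{k}{\eps^2\norm{\cW}_F}$.
\item[(iii)] If it tests uniformity at distance $\eps$ with private coins, then
$\displaystyle n\ge\frac{\gamma^2}{408}\cdot\frac{k^{3/2}}{\eps^2\norm{\cW}_*}$.
\end{enumerate}
If the norm in a denominator is zero, no such protocol exists.
\end{theorem}

\begin{remark}[Generators and convex hulls]
In~\cite{ACT1}, parts (i) and (ii) are stated with a family $\cW_0$ whose convex
hull is $\cW$, and part (iii) with the convex hull $\overline{\cW}$. These forms
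follow from Theorem~\ref{thm:main}. A protocol using $\cW$ becomes one using
$\cW_0$ when the coins perform the mixing, and
$\norm{\cW}_*\le\norm{\overline{\cW}}_*$.
\end{remark}

\begin{remark}[Range of $\eps$]
The statements in~\cite{ACT1} nominally allow $\eps<1$, but the constructions
there need $\eps\le1/6$ for (i), $\eps\le 1/2$ for (ii), and
$\eps<1/(12\sqrt2)$ for (iii). Our constants are absolute in (ii), and they are
absolute in (i) and (iii) on any range such as $\eps\le0.49$.

All three bounds are false for $\eps>1/2$. Indeed, the channel
$x\mapsto\lceil x/2\rceil$ has $H(W)=0$. Yet finitely many of its outputs
estimate, to any accuracy, the distribution $\tilde\p$ that splits the mass of
each pair $\{2i-1,2i\}$ evenly. Since $\dtv(\p,\tilde\p)\le1/2$ and
$\tilde\unif=\unif$, this suffices for learning and for testing when $\eps>1/2$.
\end{remark}

As in~\cite{ACT1}, we perturb $\unif$ along a vector $z\in[-1,1]^d$. The channels
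enter through one positive semidefinite matrix $A$, and the likelihood ratios of
the messages satisfy $\E_0[L_zL_{z'}]\le\exp(z^TAz')$. For learning we use this
with $z=z'$. A single application of Cauchy--Schwarz then takes the place of
Fano's inequality, and no mutual information is computed.

For testing we need a random $Z$ that has large $\ell_1$ norm while $A^{1/2}Z$ is
small in the sub-Gaussian sense. With public coins, uniform signs suffice. With
private coins, $Z$ may depend on $A$, and this is the hard part of the theorem.
We start from a standard Gaussian vector $G_0$ and go through the suitably scaled
columns of $A^{1/2}$. Each column is added, subtracted, or skipped according to
the Metropolis rule, and $Z$ records these choices. The endpoint $G_d$ is again
standard Gaussian, so $A^{1/2}Z$, being a multiple of $G_d-G_0$, is sub-Gaussian.
Short columns are rarely skipped, and the total squared length of the columns is
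proportional to $\Tr A$. This is how the nuclear norm appears.

\subsection{Prior and related work}

The paired perturbation is Paninski's~\cite{Paninski}, and the second-moment
method for mixtures goes back to Ingster~\cite{Ingster}. The matrix $H(W)$, its
role in the second moment, and the idea of adapting the perturbation to a
private-coin protocol are all from~\cite{ACT1}. The framework was extended to
limited shared randomness in~\cite{ACHST} and to interactive protocols
in~\cite{ACLST}. The latter work obtains (i) by Assouad's method. Our argument for
(i) is a change of measure in the spirit of the $f$-divergence forms of Fano's
inequality~\cite{Guntuboyina}.

The proof of (iii) in~\cite{ACT1} takes $Z$ to be a random signed sum of the
$d/2$ lowest eigenvectors of $A$. It bounds $\norm{Z}_1$ from below using the
Khintchine and Paley--Zygmund inequalities, compares the lower half of the
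spectrum with the trace, and applies a Rademacher chaos estimate proved by
decoupling. The construction also assumes $Z\in[-1,1]^d$, to keep the perturbed
probabilities nonnegative. This is not verified there, and it can fail: if the
eigenvectors form a normalized Hadamard matrix, an entry of $Z$ can equal
$\sqrt d/2$. Perturbations built from the spectrum of the channels are also used
under local privacy~\cite{BB,LLL} and in the Gaussian model~\cite{SVZ}. Our proof
uses none of these steps, and its $Z$ is bounded by construction.

The walk comes from discrepancy theory. Liu, Sah, and Sawhney~\cite{LSS} produced
$\{-1,0,1\}$-valued colorings whose signed sum is a difference of two Gaussian
vectors. Smirnov and Vershynin~\cite{SV} confine a walk by discarding a few of its
steps. The Metropolis rule~\cite{Metropolis} in the form we use appears, with
$1/3$ in place of our $1/2$, in work of Aden-Ali~\cite{AdenAli} and of Altschuler
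and Tikhomirov~\cite{AT}. We claim no novelty for the walk. Our contribution is to
use it as the hard prior for a testing problem, which we have not seen done
before. The Gaussian comparison in Lemma~\ref{lem:gauss} is also a standard
device; see~\cite[Section 6.2]{Vershynin}. We prove both tools in full.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and records the Gaussian comparison.
Section~\ref{sec:moment} sets up the perturbed family and the second-moment bound.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:results} and specialized to
communication and privacy in Section~\ref{sec:examples}.

\section{Notation and preliminaries}\label{sec:prelim}

Logarithms are natural, and $\dtv(\p,\q)=\frac12\norm{\p-\q}_1$. For a positive
semidefinite matrix $M$ we have $\norm{M}_*=\Tr M$, and $\norm{M}_F^2$ is the sum
of the squared eigenvalues.

A random vector $V\in\R^d$ is \emph{$\Sigma$-sub-Gaussian}, for a positive
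semidefinite $\Sigma$, if $\E e^{\ip{t}{V}}\le e^{t^T\Sigma t/2}$ for all
$t\in\R^d$. A uniform $Z\in\{-1,1\}^d$ is $I$-sub-Gaussian because
$\cosh s\le e^{s^2/2}$. Markov's inequality then gives Hoeffding's bound
\begin{equation}\label{eq:hoeffding}
\Pr[\ip{Z}{h}\ge\gamma d]\le e^{-\gamma^2d/2},\qquad h\in[-1,1]^d,\ \gamma>0 .
\end{equation}

\begin{lemma}\label{lem:gauss}
If $V,V'$ are independent and $\Sigma$-sub-Gaussian, and $\norm{\Sigma}_F<1$, then
$\E e^{\ip{V}{V'}}\le(1-\norm{\Sigma}_F^2)^{-1/2}$.
\end{lemma}
\begin{proof}
Let $N,N'\sim\mathcal N(0,\Sigma)$ be independent of each other and of $V,V'$. The
hypothesis says that $\E e^{\ip tV}\le\E e^{\ip tN}$ for every $t$, and likewise
for $V'$. We may therefore replace $V$ by $N$ conditionally on $V'$, and then $V'$
by $N'$ conditionally on $N$. For independent standard Gaussians $g,g'$ and
$0\le\lambda<1$,
$\E e^{\lambda gg'}=\E e^{\lambda^2g^2/2}=(1-\lambda^2)^{-1/2}$. Hence, with
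$\lambda_i$ the eigenvalues of $\Sigma$,
\[
\E e^{\ip{V}{V'}}\le\E e^{\ip{N}{N'}}=\prod_i(1-\lambda_i^2)^{-1/2}
\le\Big(1-\sum_i\lambda_i^2\Big)^{-1/2}.\qedhere
\]
\end{proof}

\section{Perturbed families and the second-moment bound}\label{sec:moment}

Set $a=2\eps/(1-\gamma)=4\eps/(1+2\eps)$, so that $a<\min\{1,4\eps\}$. For
$z\in[-1,1]^d$, define the distribution
\[
\p_z(2i-1)=\frac{1+az_i}{k},\qquad \p_z(2i)=\frac{1-az_i}{k},\qquad i\in[d].
\]
Then $\p_0=\unif$ and $\dtv(\p_z,\unif)=a\norm{z}_1/k$. In particular,
\begin{equation}\label{eq:far}
\norm{z}_1>(1-\gamma)d\quad\Longrightarrow\quad\dtv(\p_z,\unif)>\eps .
\end{equation}

Fix channels $W_1,\dots,W_n$. Let $P_z=W_1\p_z\times\dots\times W_n\p_z$ be the
law of the messages under $\p_z$, and write $\E_z$ for expectation under $P_z$.
The support of $P_0$ contains that of $P_z$, so the likelihood ratio
$L_z=P_z/P_0$ is well defined. Put
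\[
A=\frac{a^2}{k}\sum_{j=1}^nH(W_j).
\]
If all the channels are in $\cW$, the triangle inequality gives
\begin{equation}\label{eq:norms}
\Tr A\le\frac{16n\eps^2}{k}\norm{\cW}_*,\qquad
\norm{A}_F\le\frac{16n\eps^2}{k}\norm{\cW}_F .
\end{equation}

\begin{lemma}[Second-moment bound]\label{lem:moment}
For all $z,z'\in[-1,1]^d$, we have $\E_0[L_zL_{z'}]\le\exp(z^TAz')$.
\end{lemma}
\begin{proof}
For one channel, $W\p_z(y)=(m_y+a\ip{z}{\Delta_y})/k$. Since $\sum_ym_y=k$ and
$\sum_y\Delta_y=0$,
\begin{equation}\label{eq:identity}
\sum_y\frac{W\p_z(y)\,W\p_{z'}(y)}{W\unif(y)}=1+\frac{a^2}{k}\,z^TH(W)z' .
\end{equation}
The left side is nonnegative. Multiply over the $n$ channels and use
$1+s\le e^s$.
\end{proof}

Both testing bounds use the following consequence, in which $T$ is the
probability that the referee rejects given the messages.

\begin{lemma}\label{lem:test}
Let $Z\in[-1,1]^d$ be random, and suppose that $A^{1/2}Z$ is
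$\Sigma$-sub-Gaussian with $\norm{\Sigma}_F\le1/2$. Then every
$T\colon\cY^n\to[0,1]$ satisfies $\E\big[\E_Z[T]\big]-\E_0[T]\le2/5$, where the
outer expectation is over $Z$.
\end{lemma}
\begin{proof}
Let $\bar L$ be the average of $L_Z$ over $Z$, and let $Z'$ be an independent copy
of $Z$. The difference in question is $\E_0[(\bar L-1)T]$, and $\E_0[\bar L]=1$.
By Cauchy--Schwarz, Lemma~\ref{lem:moment}, and Lemma~\ref{lem:gauss}, its square
is at most
\[
\E_0[\bar L^2]-1\le\E e^{\ip{A^{1/2}Z}{A^{1/2}Z'}}-1
\le\frac2{\sqrt3}-1<\frac4{25}.\qedhere
\]
\end{proof}

\section{Results: the three lower bounds}\label{sec:results}

\subsection{Learning}

An estimate made without looking at the data is rarely close to a random $\p_Z$.
We first quantify this, and then use Lemma~\ref{lem:moment} to limit how much the
messages can help. Let $Z$ be uniform on $\{-1,1\}^d$ and independent of $U$, and
put $\beta=\min\{1/2,\,e^{-\gamma^2d/2}\}$.

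\begin{claim}\label{claim:guess}
Every fixed distribution $\q$ on $[k]$ satisfies
$\Pr[\dtv(\q,\p_Z)\le\eps]\le\beta$.
\end{claim}
\begin{proof}
Let $h_i$ be the point of $[-1,1]$ nearest to
$k\big(\q(2i-1)-\q(2i)\big)/(2a)$. Using $|Z_i-h_i|=1-Z_ih_i$, we get
\[
\dtv(\q,\p_Z)\ge\frac12\sum_i\Big|\q(2i-1)-\q(2i)-\frac{2aZ_i}k\Big|
\ge\frac ak\sum_i|Z_i-h_i|
=\frac{\eps}{1-\gamma}\Big(1-\frac{\ip Zh}d\Big).
\]
The event thus implies $\ip Zh\ge\gamma d$. This has probability at most $1/2$ by
symmetry, and at most $e^{-\gamma^2d/2}$ by~\eqref{eq:hoeffding}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
It suffices to treat public coins. Fixing $U$ fixes the channels, the matrix $A$,
and the set $S_z$ of message tuples on which $\dtv(\hat\p,\p_z)\le\eps$. By
Cauchy--Schwarz and Lemma~\ref{lem:moment},
\[
P_z(S_z)=\E_0[L_z\mathbf 1_{S_z}]\le e^{z^TAz/2}\sqrt{P_0(S_z)}.
\]
We now average over $U$ and $Z$. Let $\tau=16n\eps^2\norm{\cW}_*/k$. Then
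$\E[Z^TAZ]=\E[\Tr A]\le\tau$ by~\eqref{eq:norms}, so $Z^TAZ>12\tau$ with
probability at most $1/12$. Under $P_0$ the estimate is independent of $Z$, so
Claim~\ref{claim:guess} gives $\E[P_0(S_Z)]\le\beta$. By Jensen's inequality,
\[
\frac{11}{12}\le\E[P_Z(S_Z)]\le\frac1{12}+e^{6\tau}\sqrt\beta .
\]
Since $\beta^{2/3}\le2^{-2/3}<25/36$, it follows that
$e^{12\tau}\ge25/(36\beta)\ge\beta^{-1/3}\ge e^{\gamma^2d/6}$. Hence
$\tau\ge\gamma^2k/144$, which is (i).
\end{proof}

\subsection{Testing with public coins}

Here the matrix $A$ depends on the coins, so we choose $Z$ without looking at it.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Suppose that (ii) fails. By~\eqref{eq:norms}, $\norm{A}_F\le1/2$ for every value
of $U$. Let $Z$ be uniform on $\{-1,1\}^d$ and independent of $U$. Given $U$, the
vector $A^{1/2}Z$ is $A$-sub-Gaussian, so Lemma~\ref{lem:test} applies. Averaging
over $U$, the rejection probability under $\p_Z$ exceeds that under $\unif$ by at
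most $2/5$. But by~\eqref{eq:far} a correct test makes this difference at least
$11/12-1/12$.
\end{proof}

\subsection{Testing with private coins}

A private-coin protocol commits to a single matrix $A$, and the next result
supplies a perturbation adapted to it.

\begin{theorem}\label{thm:prior}
For every positive semidefinite $d\times d$ matrix $A$ and every $\gamma\in(0,1)$,
there is a random $Z\in\{-1,0,1\}^d$ such that
\[
\Pr\big[\norm{Z}_1>(1-\gamma)d\big]\ge\frac23
\quad\text{and}\quad
A^{1/2}Z\text{ is $\Sigma$-sub-Gaussian for }
\Sigma=\frac{9\Tr A}{\gamma^2d}\,I .
\]
\end{theorem}

We first deduce the lower bound and then construct $Z$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
The messages are independent, and the $j$th is distributed as the output of the
averaged channel $\bar W_j=\E[W_j]$. Define $A$ from these fixed channels. For the
random channel $W_j$, Cauchy--Schwarz gives
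$(\E[\Delta_y(i)])^2/\E[m_y]\le\E[\Delta_y(i)^2/m_y]$, with $0/0=0$. Summing over
$y$ and $i$ shows that $\Tr H(\bar W_j)\le\norm{\cW}_*$, so the first bound
in~\eqref{eq:norms} still holds.

Suppose that (iii) fails. Since $16\cdot18\sqrt2<408$, we then have
$\Tr A\le\gamma^2\sqrt d/18$. The vector $Z$ of Theorem~\ref{thm:prior} has
$\norm{\Sigma}_F=9\Tr A/(\gamma^2\sqrt d)\le1/2$. By Lemma~\ref{lem:test}, the
rejection probability under $\p_Z$ exceeds that under $\unif$ by at most $2/5$.
But by~\eqref{eq:far} a correct test makes this difference at least
$\frac23\cdot\frac{11}{12}-\frac1{12}=\frac{19}{36}>\frac25$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prior}]
If $A=0$, take uniform signs. Otherwise let $r=\frac{3}{2\gamma}\sqrt{\Tr A/d}$,
and let $b_1,\dots,b_d$ be the columns of $A^{1/2}/r$. Then
$\sum_i\norm{b_i}_2^2=4\gamma^2d/9$, and so $\sum_i\norm{b_i}_2\le2\gamma d/3$.

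Let $\varphi$ be the standard Gaussian density on $\R^d$, and put
$f(x,x')=\frac12\min\{\varphi(x),\varphi(x')\}$. Draw $G_0$ with density
$\varphi$. For $i=1,\dots,d$, given the past and $G_{i-1}=x$, set
\[
Z_i=\pm1\ \text{ with probability }\ \frac{f(x,x\pm b_i)}{\varphi(x)}\le\frac12,
\qquad Z_i=0\ \text{ otherwise},
\]
and let $G_i=G_{i-1}+Z_ib_i$. If $G_{i-1}$ has density $\varphi$, then $G_i$ has
density
\[
\varphi(x)-f(x,x+b_i)-f(x,x-b_i)+f(x+b_i,x)+f(x-b_i,x)=\varphi(x),
\]
because $f$ is symmetric. Thus every $G_i$ is standard Gaussian.

The steps sum to $A^{1/2}Z=r(G_d-G_0)$. By Cauchy--Schwarz, for every $t$,
\[
\E e^{\ip{t}{A^{1/2}Z}}
\le\big(\E e^{2r\ip{t}{G_d}}\;\E e^{-2r\ip{t}{G_0}}\big)^{1/2}
=e^{2r^2\norm{t}_2^2}.
\]
This is the second assertion, since $\Sigma=4r^2I$.

For the first, note that $\varphi(x)$ and $\varphi(x+b_i)$ cross on the hyperplane
halfway between their centers. For a standard Gaussian $g\in\R$, whose density is
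below $1/2$, we therefore have
\[
\Pr[Z_i\ne0]=\int\min\{\varphi(x),\varphi(x+b_i)\}\,dx
=\Pr\big[|g|\ge\norm{b_i}_2/2\big]\ge1-\frac{\norm{b_i}_2}2 .
\]
The expected number of zeros in $Z$ is thus at most $\gamma d/3$. By Markov's
inequality, there are fewer than $\gamma d$ zeros with probability at least $2/3$.
\end{proof}

\begin{remark}[The fluctuation bounds]
The three intermediate estimates of~\cite{ACT1} follow as well.
By~\eqref{eq:identity}, the quantity called there the induced chi-square
fluctuation of $W$ equals $4\eps^2\Tr H(W)/k$ for uniform signs and $a=2\eps$. The
induced decoupled fluctuation equals $\log\E e^{Z^TAZ'}$, which
Lemma~\ref{lem:gauss} bounds by $\norm{\Sigma}_F^2$ whenever
$\norm{\Sigma}_F\le1/2$. Uniform signs with $a=2\eps$ give the minmax bound
$16n^2\eps^4\norm{\cW}_F^2/k^2$ for $n\le k/(8\eps^2\norm{\cW}_F)$.
Theorem~\ref{thm:prior} gives the maxmin bound
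$O\big(n^2\eps^4\norm{\cW}_*^2/(\gamma^4k^3)\big)$ for $n$ up to the threshold
in (iii).
\end{remark}

\section{Examples and applications}\label{sec:examples}

To apply Theorem~\ref{thm:main} to the two examples, we need only their norms. The
following estimates are from~\cite{ACT1}, and the eigenvalue bound in the proof is
from~\cite{ACLST}.

\begin{lemma}\label{lem:examples}
We have $\norm{\cW_\ell}_*\le2^\ell$, $\norm{\cW_\ell}_F^2\le2^{\ell+1}$, and
$\norm{\cW_\rho}_F\le\norm{\cW_\rho}_*\le(e^\rho-1)^2/2$.
\end{lemma}
\begin{proof}
Let $w_y(i)=W(y\mid2i-1)+W(y\mid2i)$. Then $|\Delta_y(i)|\le\min\{1,w_y(i)\}$,
$\sum_iw_y(i)=m_y$, and $\sum_yw_y(i)=2$. Hence $\norm{\Delta_y}_2^2\le m_y$, which
gives $\Tr H(W)\le|\cY|$. By Cauchy--Schwarz,
$\ip{v}{\Delta_y}^2\le m_y\sum_iv_i^2w_y(i)$, so $v^TH(W)v\le2\norm v_2^2$ for
every $v$. It follows that $\norm{H(W)}_F^2\le2\Tr H(W)$.

If $W\in\cW_\rho$, then
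$|\Delta_y(i)|\le(e^\rho-1)\min_xW(y\mid x)\le(e^\rho-1)m_y/k$. Therefore
$\Tr H(W)\le d\,(e^\rho-1)^2\sum_ym_y/k^2=(e^\rho-1)^2/2$.
\end{proof}

Table~\ref{tab:bounds} lists the resulting bounds. Protocols matching them, for
$2^\ell\le k$ and $\rho\le1$, are given or cited in~\cite{ACT2,ACT3}.

\begin{table}[htb]
\centering
\caption{Lower bounds on $n$, up to absolute constants, for $\eps\le0.49$ and
$\rho\le1$.}
\label{tab:bounds}
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c|c|c|c|}
\hline
 & Learning & Testing, public coins & Testing, private coins\\\hline
General & $k^2/(\eps^2\norm{\cW}_*)$ & $k/(\eps^2\norm{\cW}_F)$
 & $k^{3/2}/(\eps^2\norm{\cW}_*)$\\\hline
Communication & $k^2/(\eps^22^\ell)$ & $k/(\eps^22^{\ell/2})$
 & $k^{3/2}/(\eps^22^\ell)$\\\hline
Privacy & $k^2/(\eps^2\rho^2)$ & $k/(\eps^2\rho^2)$
 & $k^{3/2}/(\eps^2\rho^2)$\\\hline
\end{tabular}
\end{table}

\section{Future directions}

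Theorem~\ref{thm:prior} takes only a positive semidefinite matrix as input. It may
therefore be useful in other testing problems where the measurements are fixed in
advance and the perturbation must stay bounded, such as density testing under
local privacy~\cite{LLL}. We have not tried to optimize the constants, or the
factor $\gamma^2$ as $\eps$ approaches $1/2$.

\end{document}
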